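\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\Am}{\mathsf{A}}
\newcommand{\Bm}{\mathsf{B}}
\newcommand{\Jm}{\mathsf{J}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\Zm}{\mathsf{Z}}
\newcommand{\Ab}{\overline{\mathsf{A}}}
\newcommand{\Mb}{\overline{\mathsf{M}}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\lm}{\boldsymbol{\lambda}}
\newcommand{\wm}{\boldsymbol{\omega}}
\newcommand{\OO}{\mathcal{O}}
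\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kb}{\overline{k}}

\begin{document}

\title[Jacobians among abelian schemes]{Jacobians among abelian schemes: \\ decomposable fibres and Serre's question in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lachaud, Ritzenthaler and Zykin proved that an indecomposable principally polarized abelian threefold over $k\subset\CC$ is a Jacobian over $k$ exactly when the suitably normalized modular form $\chi_{18}$ takes a square value on it. We remove all hypotheses on the base and on the fibres: for a principally polarized abelian scheme of dimension $3$ over any scheme, we obtain from $\chi_{18}$ the equations of the scheme of stable curves with that Jacobian. Over a field of characteristic $2$, the criterion is that $\chi_{18}$ be a square modulo $8$ on a lift, and for ordinary threefolds this gives a closed formula for Serre's obstruction. In every genus, we show that a generic Jacobian over a normal base is the Jacobian of a stable curve if and only if the symbolic square of the ideal of the decomposable locus becomes invertible.
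\end{abstract}

\maketitle

\section{Introduction}

\subsection{Torelli theorem over a base}

Let $(A,a)$ be a principally polarized abelian scheme of relative dimension $g\geq 2$ over a scheme $S$. A \emph{Jacobian structure} on $(A,a)$ is an isomorphism class of pairs $(C,\varphi)$, where $C$ is a stable curve over $S$ and $\varphi:(\Jac C,j)\to(A,a)$ is an isomorphism. The Jacobian structures on the base changes of $(A,a)$ are the points of a proper $S$-scheme $\Jm(A)$, the fibre of the Torelli morphism. Thus $(A,a)$ is a Jacobian over $S$ if and only if $\Jm(A)$ has a section.

We call a principally polarized abelian variety \emph{decomposable} if it is geometrically a product of two such varieties of positive dimension. The curve $C$ is smooth exactly over the points where $A$ is indecomposable. In this language, Serre's precise form of Torelli's theorem \cite{Serre} reads as follows.

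\begin{theorem}[Serre]\label{serre}
Let $k$ be a perfect field, and suppose that $(A,a)/k$ is geometrically the Jacobian of a smooth curve $X_0$.
\begin{enumerate}
\item If $X_0$ is hyperelliptic, $\Jm(A)(\kb)$ is a single point, and $(A,a)$ is a Jacobian over $k$.
\item Otherwise $\Jm(A)(\kb)$ consists of two points $(X_0,\pm\varphi)$. The group $\Gal(\kb/k)$ permutes them through a character $\varepsilon$, which is trivial if and only if $(A,a)$ is a Jacobian over $k$.
\end{enumerate}
\end{theorem}

\subsection{Abelian schemes of dimension $3$}

Let $g=3$. Denote by $\chi_{18}$ the geometric Siegel modular form attached to the product of the $36$ even Thetanullwerte, and put $\chi=-2^{-28}\chi_{18}$. If $[\Omega_1\ \Omega_2]$ is a period matrix of a basis $\omega_1,\omega_2,\omega_3$ of differentials and $\tau=\Omega_2^{-1}\Omega_1$, then
$$
\chi(A,\omega_1\wedge\omega_2\wedge\omega_3)=\frac{(2\pi)^{54}}{2^{28}}\,
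\frac{\prod_{\epsilon\ \mathrm{even}}\theta[\epsilon](\tau)}{\det(\Omega_2)^{18}}.
$$
Answering a question of Serre, Lachaud, Ritzenthaler and Zykin \cite{LRZ} proved that an indecomposable $(A,a)$ over $k\subset\CC$ is a Jacobian if and only if $\chi(A)$ is a square in $k$. Meagher \cite{Meagher} extended this to characteristic different from $2$. He works with families over $\ZZ[1/2]$ whose fibres are indecomposable, and shows that the Torelli morphism is a flat double cover there. See \cite{Ritz} for computations over finite fields of odd characteristic, and \cite{BR} for a geometric approach. These results leave two questions.

\begin{itshape}
\begin{itemize}
\item Does $\chi$ still govern the obstruction in characteristic $2$?
\item What is the criterion over a general base, where some fibres may be decomposable?
\end{itemize}
\end{itshape}

In neither case does the known statement carry over. In characteristic $2$ the value of $\chi$ is always a square. In a family with decomposable fibres, $\chi(A)$ may be a square without $A$ being a Jacobian. Our main result answers both questions. Throughout, $\{i,j,l\}=\{1,2,3\}$ when these letters index $x$ or $p$, and the variables $p_1,p_2,p_3,w,y$ have degrees $1,1,1,2,3$.

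\begin{theorem}\label{main}
The moduli stack of principally polarized abelian threefolds over $\ZZ$ is covered by affine \'etale charts $U$, each with a trivialization of the Hodge line bundle and functions $x_1,x_2,x_3$, such that the following hold.
\begin{enumerate}
\item The decomposable locus is defined by $x_1x_2=x_1x_3=x_2x_3=0$.
\item There are forms $b,c\in\OO(U)[p_1,p_2,p_3,w]$ of degrees $3$ and $6$ such that $\chi$ is the value of $b^2+4c$ at $p_i=x_jx_l$, $w=x_1x_2x_3$.
\item For any such $b,c$, any scheme $S$ and any $(A,a)$ given by a morphism $S\to U$, the scheme $\Jm(A)$ is the closed subscheme of $\PP(1,1,1,2,3)_S$ defined by
$$
x_1p_1=x_2p_2=x_3p_3,\qquad p_ip_j=x_lw,\qquad y^2+by=c.
$$
\end{enumerate}
\end{theorem}

Every principally polarized abelian scheme of dimension $3$ comes, \'etale locally, from such a chart. The theorem has the following consequences and complements.

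\begin{enumerate}
\item An indecomposable threefold over a field of characteristic $2$ is a Jacobian if and only if the value of $\chi$ on a lift is a square modulo $8$ (Th.~\ref{criteria}).
\item For an ordinary threefold in characteristic $2$, the character $\varepsilon$ is the product of the determinant of the Galois action on $A[4](\kb)$ and an explicit Artin--Schreier character (Th.~\ref{ordinary}).
\item In every genus, a Jacobian structure on the indecomposable generic fibre of an abelian scheme over a normal base extends if and only if a certain ideal is invertible (Th.~\ref{extension}). For $g=3$ this ideal is generated by the coefficients of an equation of the surface $C-C$ (Prop.~\ref{difference}).
\item The whole stack of stable curves of genus $3$ over $\ZZ$ is recovered from $\chi$ on the toroidal compactification (Th.~\ref{proj}).
\end{enumerate}

Reading an Artin--Schreier class off a discriminant modulo $8$ is a classical device; see Saito \cite{Saito} for discriminants of hypersurfaces.

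In \S\ref{part1} the genus is arbitrary, and we study the Torelli morphism above the decomposable locus. In \S\ref{part2} we specialize to $g=3$ and prove Theorem \ref{main}. In \S\ref{part3} we derive the criteria and the formula in characteristic $2$, and we say what our method leaves open.

\section{The Torelli morphism and the decomposable locus}\label{part1}

\subsection{Moduli stacks}\label{stacks}

The references are \cite{DM} and \cite{FC}. Let $\Am_g$ be the stack of principally polarized abelian schemes of dimension $g$ and $\Mb_g$ the stack of stable curves of genus $g$. Both are smooth over $\ZZ$, and $\Mb_g$ is proper with irreducible geometric fibres. Let $\wm$ and $\lm$ be their Hodge line bundles, and let $\Delta_0,\dots,\Delta_{[g/2]}$ be the boundary divisors of $\Mb_g$. We put
$$
\Mm_g^c=\Mb_g-\Delta_0,\qquad \Delta=\Delta_1+\dots+\Delta_{[g/2]},\qquad \Mm_g=\Mm_g^c-\Delta.
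$$
The Torelli morphism $\tor:\Mm_g^c\to\Am_g$ is representable and proper \cite[Th.~1.13 and \S2]{DM}, and $\tor^*\wm=\lm$. By definition $\Jm(A)=S\times_{\Am_g}\Mm_g^c$.

In every characteristic there are integers $r,s>0$ such that $\lm^{r}(-s\Delta_0-s\Delta)$ is ample on $\Mb_g$; see \cite[\S5]{Mumford} and \cite{Kollar}. Since $\lm$ is trivial on the fibres of $\tor$, it follows that
\begin{equation}\label{ample}
\OO(-\Delta)\ \text{is ample relative to}\ \tor.
\end{equation}
In particular $\Jm(A)$ is a scheme.

A \emph{chart} of a stack is a connected affine scheme \'etale over it. Our stacks are of finite type over $\ZZ$, so inclusions of ideals can be checked in the universal deformation rings of points over the fields $\overline{\FF}_p$. In \S\S\ref{coordinates}--\ref{compact}, $k$ is such a field and $W$ is its ring of Witt vectors.

\subsection{Coordinates along the decomposable locus}\label{coordinates}

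Homomorphisms of abelian schemes are rigid and extend over discrete valuation rings. Moreover, over an algebraically closed field, the decomposition of a principally polarized abelian variety into indecomposable factors is unique. Hence the product morphisms $\Am_h\times\Am_{g-h}\to\Am_g$, for $0<h<g$, are finite and unramified. The union $\Zm$ of their images is the \emph{decomposable locus}. Its generic points have characteristic $0$, and $\tor^{-1}(\Zm)=\Delta$ as sets.

Let $I^{(n)}$ be the $n$-th symbolic power of the ideal of $\Zm$, that is, the sheaf of functions vanishing to order at least $n$ at the generic points of $\Zm$. We put $I^{(n)}=\OO$ for $n\leq0$. \'Etale locally, $\Zm$ is a union of branches which are smooth over $\ZZ$, and $I^{(n)}$ is the intersection of the $n$-th powers of their ideals.

Let $A_0=\prod_{v\in P}A_v$ be a principally polarized abelian variety over $k$, with indecomposable factors $A_v$, and let $R$ be its universal deformation ring. For a partition $\pi$ of $P$, let $Z_\pi\subset\Spf R$ be the locus over which the decomposition of $A_0$ according to the blocks of $\pi$ deforms. It is the product of the deformation spaces of the blocks, so it is smooth over $W$. The branches of $\Zm$ are the $Z_\pi$ for which $\pi$ has two blocks.

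\begin{lemma}\label{linear}
There are coordinates $R=W[[x_{vw}^{\nu}]]$, in groups indexed by the unordered pairs $v,w$ of possibly equal elements of $P$, such that each $Z_\pi$ is defined by the vanishing of those $x_{vw}^{\nu}$ for which $v$ and $w$ lie in different blocks of $\pi$.
\end{lemma}

\begin{proof}
The tangent space of $\Spf R/pR$ is the space of symmetric tensors in $\Lie(A_0)^{\otimes2}$. It is a direct sum of subspaces $T_{vw}$, and the tangent space of $Z_\pi$ is the sum of the $T_{vw}$ with $v,w$ in the same block. Take a variable $x_{vw}^\nu$ for each vector of a basis of $T_{vw}$. Let $L_\pi\subset\Spf W[[x_{vw}^\nu]]$ be the coordinate subspace described in the statement.

We construct compatible morphisms $f_\pi:L_\pi\to Z_\pi$ inducing the identity on tangent spaces, starting from the finest partition. Suppose that $f_{\pi'}$ is given for all $\pi'$ strictly finer than $\pi$. These morphisms agree on intersections, because $L_{\pi'}\cap L_{\pi''}$ is the subspace attached to the common refinement.

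Power series on coordinate subspaces which agree on intersections come from a single power series on $L_\pi$. In it, the coefficients of the monomials vanishing on all these subspaces are arbitrary. Apply this to the pull-backs of a system of coordinates of $Z_\pi$, and choose the free linear coefficients so that the tangent map is the identity. This defines $f_\pi$, which is an isomorphism since both sides are smooth over $W$. The partition with one block gives the lemma.
\end{proof}

\subsection{Curves of compact type}\label{compact}

Let $C_0$ be a stable curve of compact type over $k$, and let $C$ be its universal deformation, over a ring $R_C$. The dual graph $T$ of $C_0$ is a tree. The node attached to an edge $e$ has an equation $xy=t_e$, and the $t_e$ are part of a system of coordinates of $R_C$ over $W$. The divisor $\Delta$ is defined by $\prod_e t_e$. The indecomposable factors of $\Jac C_0$ are indexed by the set $P$ of vertices of positive genus.

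The scheme $C$ is regular, so every rational map from $C$ to an abelian scheme over $R_C$ is a morphism \cite[\S8.4, Cor.~6]{BLR}. The Abel--Jacobi map of the generic fibre, based at a section, therefore extends to a morphism
$$\iota:C\longrightarrow\Jac C.$$
Changing the section translates $\iota$. Taking a section through any given component of $C_0$, we see that $\iota$ restricts on it to a translate of the Abel--Jacobi map of that component.

\begin{lemma}\label{node}
Suppose that $C_0$ has two components $C_1,C_2$, and let $t$ be the parameter of the node. The locus in $\Spf R_C$ over which the decomposition $\Jac C_1\times\Jac C_2$ deforms has ideal $(t)$.
\end{lemma}

\begin{proof}
The ideal is contained in $(t)$. It suffices to show that the decomposition does not deform over a point with values in $k[\eta]/(\eta^2)$ at which $t=\eta$. Suppose that it does, and let $f$ be the composite of $\iota$ with the projection to the first factor. On the special fibre, $f$ embeds $C_1$ and contracts $C_2$ to a point. Choose a function $u$ near this point whose pull-back to $C_1$ is a uniformizer at the node.

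The function $f^*u$ is regular in a neighbourhood of $C_2$. Along $C_2$ minus the node it equals $\eta h$, with $h$ regular. Let $x$ and $y$ be the coordinates at the node on $C_1$ and $C_2$ respectively, with $xy=\eta$. Then
$$f^*u=x\,u_1(x)+\eta\,u_2(x,y),\qquad u_1(0)\neq0.$$
Substituting $x=\eta/y$ gives $h=u_1(0)/y+u_2(0,y)$. So $h$ is a function on $C_2$ with exactly one pole, which is simple. This is impossible, since $C_2$ has positive genus.
\end{proof}

We return to an arbitrary $C_0$, and pull back to $R_C$ the coordinates of Lemma \ref{linear} for $\Jac C_0$. Over $\CC$, the monomials in the next lemma appear in the plumbing expansion of the period matrix; see Drakengren \cite{Drak}.

\begin{lemma}\label{path}
Let $v\neq w$ be elements of $P$ such that the interior vertices of the path $\gamma$ from $v$ to $w$ have genus $0$. For some $\nu$, the element $x_{vw}^\nu$ of $R_C$ is a unit times $t_\gamma=\prod_{e\in\gamma}t_e$.
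\end{lemma}

\begin{proof}
If $e\in\gamma$, then over $t_e=0$ the Jacobian decomposes according to a partition which separates $v$ from $w$. Hence $x_{vw}^\nu=h_\nu t_\gamma$ for all $\nu$, with $h_\nu\in R_C$.

Let $N$ be defined by $t_e=0$ for all $e\notin\gamma$. Over $N$, normalize $C$ along the corresponding nodes. We obtain some smooth curves and a curve $C'$ whose special fibre is the chain of components along $\gamma$. So $N$ maps to $Z_\pi$, where the blocks of $\pi$ are $\{v,w\}$ and singletons. Therefore the $x_{vw}^\nu$ define in $N$ the locus over which $\Jac C'$ decomposes.

The stable model of $C'$ is obtained by contracting the rational curves of the chain. It has the same Jacobian, and a single node whose parameter is a unit times $t_\gamma$. By Lemma \ref{node}, the $x_{vw}^\nu$ generate $(t_\gamma)$ in the local domain $\OO(N)$. So one of the $h_\nu$ is a unit.
\end{proof}

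\begin{proposition}\label{square}
On $\Mm_g^c$ over $\ZZ$ we have $I^{(2)}\cdot\OO_{\Mm_g^c}=\OO(-2\Delta)$.
\end{proposition}

\begin{proof}
We work in $R_C$, and we may assume that $C_0$ is singular. Each divisor $t_e=0$ maps into a branch of $\Zm$, so $I^{(2)}R_C\subset(\prod_e t_e^2)$.

For the other inclusion, draw $T$ in the plane and walk once around it. The walk visits every vertex, traverses every edge twice, and turns back only at the leaves. By stability, the leaves belong to $P$. Let $v_0,v_1,\dots,v_m=v_0$ be the successive visits to $P$. Between $v_{r-1}$ and $v_r$ the walk does not turn back, so it follows a path as in Lemma \ref{path}. Choose $\nu_r$ accordingly and put
$$f=\prod_{r=1}^m x_{v_{r-1}v_r}^{\nu_r}.$$
The image of $f$ in $R_C$ is a unit times $\prod_e t_e^2$. For any partition of $P$ into two blocks, the closed sequence $(v_r)$ changes block at least twice. Hence $f\in I^{(2)}R$ by Lemma \ref{linear}.
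\end{proof}

\begin{remark}
The ideal $I^{(1)}$ would not do. At a rational curve with three tails it becomes $t_1t_2t_3\cdot(t_1,t_2,t_3)$, which is not invertible.
\end{remark}

\subsection{Extension of Jacobian structures}

\begin{theorem}\label{extension}
Let $g\geq2$, and let $\Bm_g$ be the blow-up of $\Am_g$ along $I^{(2)}$.
\begin{enumerate}
\item The Torelli morphism lifts to a finite morphism $\Mm_g^c\to\Bm_g$. Thus $\Mm_g^c$ is the normalization of $\Bm_g$ in $\Mm_g$.
\item Let $(A,a)$ be a principally polarized abelian scheme of dimension $g$ over a normal integral scheme $S$, whose generic fibre is the Jacobian of a smooth curve. This Jacobian structure extends to $S$ if and only if the ideal $I^{(2)}\cdot\OO_S$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
By Prop.~\ref{square} the lift exists, and the tautological line bundle of the blow-up pulls back to $\OO(-2\Delta)$. On a fibre of the lift this bundle is trivial, and it is ample by \eqref{ample}. So the fibres are finite. The lift is proper and representable, hence finite. Since $\Mm_g^c$ is normal and $\Mm_g$ is dense in it, this proves (1).

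If the Jacobian structure extends, then $I^{(2)}\cdot\OO_S$ is locally principal by Prop.~\ref{square}. It is nonzero at the generic point, hence invertible. Conversely, if it is invertible, then $S\to\Am_g$ lifts to $\Bm_g$. The scheme $S\times_{\Bm_g}\Mm_g^c$ is finite over $S$. It has a section over the generic point, since $\Bm_g\to\Am_g$ is an isomorphism outside $\Zm$. As $S$ is normal, this section extends.
\end{proof}

\section{The form $\chi_{18}$ over the integers}\label{part2}

\subsection{The divisor of $\chi$}

From now on $g=3$. Let $\Ab_3$ be the toroidal compactification attached to the second Voronoi decomposition. It is a smooth and proper stack over $\ZZ$, with boundary divisor $D$ \cite[IV, Th.~5.7]{FC}. The monodromy cone of a stable curve lies in a Voronoi cone \cite{Namikawa}. By the extension criterion in the same theorem of \cite{FC}, we get a morphism
$$\tor:\Mb_3\longrightarrow\Ab_3.$$
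It is representable \cite[Th.~1.13]{DM}, proper and dominant, hence surjective. We have $\tor^*\wm=\lm$, and $\tor^*D$ is a positive multiple of $\Delta_0$. So, as in \S\ref{stacks}, $\OO(-\Delta_1)$ is relatively ample. We keep the notation $I^{(n)}$ for the symbolic powers of the ideal of the closure of $\Zm$, which has codimension $2$.

We use the following theorem of Ichikawa \cite{Ichi1,Ichi2}, recalled in \cite[\S4.1]{LRZ}. The form $\chi$ is defined over $\QQ$, and on $\Mm_3$ we have
\begin{equation}\label{ichikawa}
\tor^*\chi=\mu^2,
\end{equation}
where $\mu$ is a section of $\lm^9$ over $\ZZ$ which is nonzero modulo every prime. Over $\CC$, the next lemma is classical and goes back to Igusa \cite{Igusa}.

\begin{lemma}\label{divisor}
The form $\chi$ is a section of $\wm^{18}(-2D)$ on $\Ab_3$ over $\ZZ$. Its divisor is reduced and has no vertical component. Its order of vanishing along $\Zm$ is exactly $6$.
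\end{lemma}

\begin{proof}
The generic point of $\Mb_3\otimes\FF_p$ maps to that of $\Ab_3\otimes\FF_p$, and $p$ is a uniformizer at both. By \eqref{ichikawa}, $\chi$ has neither a zero nor a pole there. The other assertions can be checked over $\CC$.

Put $q=e^{2i\pi\tau_{33}}$. Sixteen of the even Thetanullwerte have order $1/8$ in $q$, and the others have order $0$. So $\chi$ has order $2$ along $D$.

An indecomposable zero of $\chi$ is a hyperelliptic Jacobian. There exactly one even theta function vanishes at the origin, and it has multiplicity $2$ by Riemann's singularity theorem. By the heat equation, $d\chi\neq0$ at this point.

At a general block diagonal matrix with blocks $\tau_{11}$ and $\tau'\in\HH_2$, the vanishing Thetanullwerte are the six whose characteristic is odd on both blocks. The linear term of each in $(\tau_{12},\tau_{13})$ is a nonzero multiple of the gradient of an odd theta function of genus $2$. These gradients are nonzero.
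\end{proof}

\subsection{A congruence modulo $4$}

Let $U=\Spec O$ be a chart of $\Ab_3$ with a trivialization of $\wm^9(-D)$, so that $\chi\in O$. Let $K$ be the fraction field of $O$, and put $Y=U\times_{\Ab_3}\Mb_3$. The scheme $Y$ is regular and proper over $U$, and each of its components dominates $U$.

By Th.~\ref{serre}, the generic fibre of $Y$ has two geometric points $(C,\pm\varphi)$. Since $-1$ acts on $\wm^9$ by $(-1)^{27}$, the function $\mu$ takes opposite values at them. So the ring of rational functions of $Y$ is $K[\mu]=K\oplus K\mu$, with $\mu^2=\chi$.

\begin{proposition}\label{modfour}
There is a unique section $\psi$ of $\wm^9(-D)$ on $\Ab_3\otimes\FF_2$ with $\psi^2=\chi$. For any lift $b\in O$ of $\psi$ we have $\chi=b^2+4c$ with $c\in O$, and
$$\Gamma(Y,\OO_Y)=O[y]/(y^2+by-c),\qquad \mu=2y+b.$$
\end{proposition}

\begin{proof}
Let $\xi$ be a generic point of $U\otimes\FF_2$. Geometrically it corresponds to a non hyperelliptic Jacobian, so the fibre of $Y$ at $\xi$ has two geometric points. Over the discrete valuation ring $O_\xi$, the scheme $Y$ is therefore finite, flat of degree $2$, and \'etale. Its discriminant is a unit of the form $b_1^2+4c_1$, and differs from $\chi$ by the square of an element of $K$. This element is a unit, by Lemma \ref{divisor}. Hence $\chi\equiv b_\xi^2 \pmod{4O_\xi}$ for some $b_\xi\in O_\xi$.

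The ring $O/2O$ is normal, so the classes of the $b_\xi$ come from an element $\psi$ of $O/2O$ with $\psi^2=\chi$. Square roots are unique in a reduced ring of characteristic $2$, so these elements glue when $U$ varies. If $b$ lifts $\psi$, then $\chi-b^2\in4O_\xi$ for all $\xi$. As $O$ is normal, $\chi-b^2\in4O$.

The ring $O[y]$ is free over the regular ring $O$, and its discriminant $\chi$ has a reduced divisor. So it is normal, and it is the integral closure of $O$ in $K[\mu]$. This closure is $\Gamma(Y,\OO_Y)$, since $Y$ is normal and proper over $U$.
\end{proof}

\subsection{Equations of the Torelli morphism}

\begin{theorem}\label{proj}
For $n\geq0$, put
$$
B_n=\Big\{\frac{u+u'\mu}{2}\ \Big|\ u\in I^{(n)},\ u'\in I^{(n-3)},\ u\equiv u'\psi \bmod 2\Big\}\subset K[\mu].
$$
Then $U\times_{\Ab_3}\Mb_3=\Proj\bigoplus_{n\geq0}B_n$.
\end{theorem}

\begin{proof}
Since $\OO(-\Delta_1)$ is ample on $Y$, it suffices to show that $\Gamma(Y,\OO(-n\Delta_1))=B_n$. For $n=0$ this is Prop.~\ref{modfour}.

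Each generic point of $\Delta_1$ in $Y$ lies over a generic point $\zeta$ of $\Zm$. The ring $O_\zeta$ is regular of dimension $2$ and contains $\QQ$, and $I^{(2)}O_\zeta$ is the square of its maximal ideal. By Th.~\ref{extension}, $Y\times_U\Spec O_\zeta$ is the normalization in $K[\mu]$ of the blow-up of $\Spec O_\zeta$ at its closed point.

Let $O_E$ be the local ring of this blow-up at the generic point of the exceptional curve, and let $e$ be a uniformizer. The valuation of $O_E$ is the order of vanishing at $\zeta$. By Lemma \ref{divisor}, $\chi/e^6$ is a unit. So the integral closure of $O_E$ is the \'etale algebra $O_E\oplus O_E\,\mu/e^3$. Its maximal ideals are the generic points of $\Delta_1$ over $\zeta$. Thus $(u+u'\mu)/2$ has order at least $n$ at these points if and only if $u$ and $u'$ have orders at least $n$ and $n-3$ at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
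\emph{The charts.} At a closed point of $\Am_3$, the locus $\Zm$ has three branches, one branch, or none. In the first case, Lemma \ref{linear} gives formal coordinates $x_1,x_2,x_3$ for which the ideals of the branches are $I_i=(x_j,x_l)$. On a small chart, approximate $x_l$ to second order by an element of $I_i\cap I_j$. By Nakayama's lemma, after shrinking $U$, we still have $I_i=(x_j,x_l)$, and $(x_1,x_2,x_3):U\to\mathbb{A}^3_\ZZ$ is smooth. In the second case take equations $x_1,x_2$ of the branch and put $x_3=1$. In the last case put $x_1=x_2=x_3=1$. This gives (1).

\emph{The symbolic algebra.} Put $\mathcal{R}=\bigoplus_{n\geq0} I^{(n)}T^n$. We claim that
\begin{equation}\label{rees}
\mathcal{R}=O[p_1,p_2,p_3,w]/(x_ip_i-x_jp_j,\ p_ip_j-x_lw),
\end{equation}
where $p_i=x_jx_lT$ and $w=x_1x_2x_3T^2$. With at most one branch, this is the usual presentation of the Rees algebra of a complete intersection or of the unit ideal. With three branches, flatness allows us to replace $O$ by $\ZZ[x_1,x_2,x_3]$.

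Then $\mathcal{R}$ has as a basis the monomials $x^dT^n$ with $d_i+d_j\geq n$ for all $i\neq j$. Take such a monomial with $n\geq1$. If some $d_i$ is zero, it is a multiple of $p_i^n$. Otherwise it is divisible in $\mathcal{R}$ by $p_1$ if $n=1$, and by $w$ if $n\geq2$. So the $p_i$ and $w$ generate $\mathcal{R}$.

The relations imply $x_ip_i^2=x_jx_lw$. They therefore reduce every monomial in the $x_i$, $p_i$ and $w$ to one of
$$
x^{h}w^f,\qquad x^{h}x_1p_1w^f,\qquad x^{h}p_i^ew^f\quad(e\geq1,\ h_i=0).
$$
Let $x^dT^n$ be the image of such a monomial. For the first two types $\min d_i\geq n/2$, and they are distinguished by the parity of $n$. For the third type, $d_i=f<n/2$ is the unique smallest exponent. So distinct monomials of this list have distinct images, which proves \eqref{rees}.

\emph{The forms $b$ and $c$.} Since $\chi\in I^{(6)}$, the element $\psi$ vanishes to order at least $3$ along the reduction modulo $2$ of each branch. In the coordinates of Lemma \ref{linear} all these ideals are monomial, so their intersection commutes with reduction modulo $2$. Hence $\psi$ has a lift $b\in I^{(3)}$. Then $4c=\chi-b^2\in I^{(6)}$. The generic points of $\Zm$ have characteristic $0$, so $c\in I^{(6)}$. With \eqref{rees}, this gives (2).

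For any $b,c$ as in (2), the value of $b$ lifts $\psi$. With $y=(\mu-b)/2$ we then have $B_n=I^{(n)}\oplus I^{(n-3)}y$. Therefore
$$\bigoplus_{n\geq0}B_n=\mathcal{R}[y]/(y^2+by-c),\qquad \deg y=3.$$
Theorem \ref{proj} gives (3) for $S=U$, and the general case follows by base change.
\end{proof}

\subsection{The difference surface}\label{surface}

We now give generators of $I^{(2)}$. Let $L$ be the pull-back of the Poincar\'e bundle by $(1,a)$. On a geometric fibre it is $\OO(2\Theta)$, with $\Theta$ a symmetric theta divisor. Its direct image $\mathcal{E}$ on $\Am_3$ has rank $8$.

For a non hyperelliptic complex curve $C$ of genus $3$, the surface $C-C$ is the unique member of $|2\Theta|$ of multiplicity at least $4$ at the origin \cite{GG}. It does not change when $\varphi$ is replaced by $-\varphi$, so it defines a line in the generic fibre of $\mathcal{E}$. Locally on $\Am_3$, this line is generated by a section $s$ of $\mathcal{E}$ whose eight coordinates have no common factor. The section $s$ is unique up to a unit.

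\begin{proposition}\label{difference}
The coordinates of $s$ generate $I^{(2)}$ on $\Am_3$ over $\ZZ$. In particular, in every characteristic, $(A,a)$ is decomposable if and only if $s(A)=0$.
\end{proposition}

\begin{proof}
Let $\mathfrak{a}$ be the ideal which they generate, and let $C\to Y$ be the universal curve over a chart $U$ of $\Am_3$. The maps $\iota$ of \S\ref{compact}, which exist \'etale locally on $Y$, define a morphism $d(x,x')=\iota(x)-\iota(x')$ from $C\times_YC$ to $\Jac C$. The cycle $d_*[C\times_YC]$ is a divisor on a regular scheme and contains no fibre, so it is a relative Cartier divisor. Its fibres lie in $|2\Theta|$, as this holds generically. They are the cycles $d_*[C_0\times C_0]$, because proper push-forward commutes with specialization \cite[\S20.3]{Fulton}.

So the line generated by $s$ extends to a subbundle on $Y$, and $\mathfrak{a}\OO_Y$ is invertible. The zero set of $\mathfrak{a}$ has codimension at least $2$, and $Y\to U$ is finite outside $\Zm$. Hence $\mathfrak{a}\OO_Y=\OO(-n\Delta_1)$ for some $n\geq0$, and this bundle is the dual of the subbundle.

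Let $A=E\times\Jac X$, with $X$ smooth of genus $2$. The curve obtained by attaching $E$ to $X$ at a point $x$ gives the divisor
$$2(0\times\Jac X)+E\times(X-x)+E\times(x-X).$$
As $x$ runs through $X$, these divisors form a family of degree $4$, since the difference map of $X$ has degree $2$. The bundle $\OO(-\Delta_1)$ restricts to the canonical bundle of $X$, of degree $2$. So $n=2$, and $\mathfrak{a}\subset I^{(2)}$ by the proof of Th.~\ref{proj}. A general point of $A$ lies on two distinct divisors of the family. So the family is not contained in a pencil, and its equations span a space of dimension at least $3$.

Let $A=E_1\times E_2\times E_3$. A chain with $E_l$ in the middle gives the divisor
$$2(E_i\times E_l)+2(E_j\times E_l)+(E_i\times E_j+z)+(E_i\times E_j-z),\qquad z\in E_l-\{0\}.$$
Let $\wp_l$ be a function of degree $2$ on $E_l$ with a double pole at the origin. The equations of these divisors span the space with basis $1,\wp_1,\wp_2,\wp_3$, of dimension $4$.

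Let $\mathfrak{m}$ be the maximal ideal at $A$. In the two cases, the coordinates of $s$ span a space of dimension at least $3$, respectively $4$, of sections of $\OO(-2\Delta_1)$ on the fibre of $Y$. Restriction to the fibre factors through $I^{(2)}/\mathfrak{m}I^{(2)}$. By \eqref{rees}, this space has dimension $3$, respectively $4$. Nakayama's lemma now gives $\mathfrak{a}=I^{(2)}$.
\end{proof}

\begin{remark}
Over $\CC$, consider the $7\times8$ matrix formed by the eight functions $\theta\left[\begin{smallmatrix}v\\0\end{smallmatrix}\right](2\tau)$ and their six partial derivatives. It has rank $7$ exactly at the indecomposable points \cite{Sasaki}. By the heat equation, its maximal minors are then, up to signs, the coordinates of $s$. So $I^{(2)}$ is generated on $\HH_3$ by these eight minors. They play over a base the role that $\Sigma_{140}$ plays in \cite{LRZ}.
\end{remark}

\section{Jacobians among abelian schemes of dimension $3$}\label{part3}

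\subsection{The criteria}

\begin{theorem}\label{criteria}
Let $(A,a)$ be a principally polarized abelian scheme of dimension $3$ over $S$.
\begin{enumerate}
\item Suppose that the fibres are indecomposable. Then $\Jm(A)$ is finite and locally free of degree $2$ over $S$. If $2$ is not a zero divisor on $S$, the Jacobian structures correspond bijectively to the sections $m$ of $\wm^9$ such that
$$m^2=\chi(A),\qquad m\equiv\psi(A)\pmod 2.$$
The congruence follows from the equation if $S$ is normal or $S\otimes\FF_2$ is reduced.
\item Suppose that $S$ is the spectrum of a field $k$ of characteristic $2$ and that $A$ is indecomposable. Let $\Lambda$ be a complete discrete valuation ring with uniformizer $2$ and residue field $k$. Let $\widetilde{A}$ be any lift of $(A,a)$ to $\Lambda$, and $\alpha$ any basis of $\wm[\widetilde A]$. Then $(A,a)$ is a Jacobian over $k$ if and only if
$$\chi(\widetilde{A},\alpha)\ \text{is a square modulo}\ 8.$$
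More precisely, $\chi(\widetilde A,\alpha)=b^2+4c$ with $b,c\in\Lambda$, and $\Jm(A)$ is defined over $k$ by $y^2+by=c$. The geometric curve is non hyperelliptic if and only if $b$ is a unit, and then $\varepsilon$ is the Artin--Schreier character of $c/b^2\in k$.
\item Suppose that $S$ is normal and integral, and that the generic fibre is indecomposable. Then $(A,a)$ is the Jacobian of a stable curve over $S$ if and only if the generic fibre passes the test of \textup{(1)} or \textup{(2)}, and the coordinates of $s(A)$ generate an invertible ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Outside $\Zm$, Theorem \ref{main} says that $\Jm(A)$ is \'etale locally defined by $y^2+by=c$, with $\mu=2y+b$. If $2$ is not a zero divisor, the map $y\mapsto m=2y+b$ is a bijection from the solutions to the sections described in (1). Suppose only that $m^2=\chi(A)$. Then $(m-b)^2\equiv0\pmod2$, and $(m-b)/2$ is integral over $\OO_S$. This proves the last assertion of (1).

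In (2), lifts exist because $\Am_3$ is smooth. Let $b\in\Lambda$ lift $\psi(A,\alpha)$. Then $\chi(\widetilde A,\alpha)=b^2+4c$, and $y=(\mu-b)/2$ generates the algebra of $\Jm(\widetilde A)$. Indeed, both assertions hold over an \'etale extension of $\Lambda$ by Prop.~\ref{modfour}. A square root of $b^2+4c$ modulo $8$ must have the form $b+2y$, and such an element is a square root exactly when $y^2+by\equiv c\pmod 2$. The remaining assertions follow from Th.~\ref{serre} over $\kb$.

Finally, (3) follows from Th.~\ref{extension} and Prop.~\ref{difference}.
\end{proof}

\begin{remark}
None of the new conditions can be dropped. Let $\Spec O$ be a chart on which $\chi$ is not a square.
\begin{enumerate}
\item Suppose that the chart meets characteristic $2$ and avoids $\Zm$. Over the domain $O[\mu]$, the form $\chi$ is a square. Its square roots $\pm\mu$ are not congruent to $\psi$, so there is no Jacobian structure.
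\item The modulus $8$ cannot be lowered, since $\chi$ is always a square modulo $4$.
\item Suppose that the chart meets $\Zm$. Over the normal domain $O[y]$ of Prop.~\ref{modfour}, the form $\chi$ is a square. The ideal $I^{(2)}O[y]$ has height $2$, so again there is no Jacobian structure.
\end{enumerate}
\end{remark}

\begin{remark}
In the hyperelliptic case of Th.~\ref{criteria}(2), the equation is $y^2=c$. So over an imperfect field there is an inseparable obstruction, which has no counterpart in \cite{LRZ}. It does occur. Landesman \cite{Landesman} proved that in characteristic $2$ the Torelli morphism is generically inseparable on the hyperelliptic locus. At a generic point of the image of this locus in a chart, $c$ is therefore not a square.
\end{remark}

\subsection{Ordinary threefolds in characteristic $2$}

For ordinary threefolds the lift can be eliminated. Let $k$ be a perfect field of characteristic $2$, and let $(A,a)$ be an ordinary principally polarized threefold over $k$ with $\psi(A)\neq0$. It is geometrically a non hyperelliptic Jacobian, so its theta divisors are smooth. Put $V=A[2](\kb)\simeq\FF_2^3$.

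Over $\kb$ there are eight symmetric theta divisors, permuted simply transitively by $V$. We shall see that exactly one of them, say $\Theta$, misses the origin; compare \cite{LP}. For $v\in V-\{0\}$, let $f_v$ be the unique rational function such that
$$\operatorname{div}f_v=2(\Theta+v)-2\Theta,\qquad f_v(z)f_v(z+v)=1.$$
Here $\Theta+v$ is the translate of $\Theta$ by $v$. The differential $\omega_v=df_v/f_v$ is regular. We shall also see that the expansion of $f_v$ at the origin is
\begin{equation}\label{lambda}
f_v=\lambda_v\,\omega_v(0)^2+(\text{terms of order}\geq3),\qquad \lambda_v\in\kb^{\times}.
\end{equation}
Summing over the $21$ pairs of distinct nonzero elements of $V$, put
$$\beta(A)=\sum_{\{u,v\}}\frac{\lambda_u\lambda_v}{\lambda_{u+v}}.$$
The Galois group permutes the $\lambda_v$, so $\beta(A)\in k$.

\begin{theorem}\label{ordinary}
Let $\delta:\Gal(\kb/k)\to(\ZZ/4\ZZ)^\times=\{\pm1\}$ be the determinant of the action on $A[4](\kb)$. Let $\varepsilon_\beta$ be the character of the equation $t^2+t=\beta(A)$. Then
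$$\varepsilon=\delta\cdot\varepsilon_\beta.$$
In particular, suppose that $k$ is finite, and let $\varpi\in\ZZ_2^\times$ be the product of the three eigenvalues of Frobenius which are $2$-adic units. Then $(A,a)$ is a Jacobian over $k$ if and only if
$$\varpi\equiv(-1)^{\Tr_{k/\FF_2}\beta(A)}\pmod 4.$$
\end{theorem}

\begin{proof}
We also prove the two assertions used to define $\beta(A)$. We may assume that $k$ is countable. Put $W=W(\kb)$, let $i=\sqrt{-1}$, and embed the fraction field $K$ of $W[i]$ in $\CC$. The group $\Gal(\kb/k)$ acts on $K$, fixing $i$.

Let $\widetilde A$ be the canonical lift of $(A,a)$ to $W(k)$, and let $\alpha$ be a basis of $\wm[\widetilde A]$. The group $\widetilde A[4]$ is the product of its multiplicative and \'etale parts, both isotropic. Write $\widetilde A(\CC)=\CC^3/(\ZZ^3+\tau\ZZ^3)$ in such a way that these parts are the images of $\frac14\ZZ^3$ and $\frac14\tau\ZZ^3$. This gives a level $4$ structure over $K$, and identifies $v\in\FF_2^3$ with $\tau v/2\in V$.

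\emph{Step 1: the $\lambda_v$ as reductions of theta constants.}
The functions $\vartheta_v(z)=\theta\left[\begin{smallmatrix}v\\0\end{smallmatrix}\right](2z,2\tau)$ form a basis of the sections of $L$ over $\CC$. They are even, and with $F_v=\vartheta_v/\vartheta_0$ we have
$$
\vartheta_v(z+n/2)=(-1)^{v\cdot n}\vartheta_v(z)\quad(n\in\ZZ^3),\qquad F_v(z)F_v(z+\tau v/2)=1.
$$
In particular $\vartheta_v(n/4)=0$ if $v\cdot n$ is odd.

Over $W$, the action of the isotropic subgroup $\boldsymbol{\mu}_2^3$ of $\widetilde A[2]$ lifts to $L$. As this group is diagonalizable, the sections of $L$ have a $W$-basis of eigenvectors $X_v$, with $X_v$ proportional to $\vartheta_v$. The reductions of the $X_v$ define the eight members of $|2\Theta|$ which are invariant under $\boldsymbol{\mu}_2^3$. These are the doubles of the symmetric theta divisors, because such a double is a pull-back by Frobenius.

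The points $n/4$ reduce to the origin, so the reduction of $X_v$ vanishes there for $v\neq0$. Since $L$ has no base point, the reduction of $X_0$ does not. This proves the assertion on $\Theta$.

Fix $v\neq0$ and put $G=X_v/X_0$. Identify the formal group of $\widetilde A$ over $W$ with $\widehat{\mathbb{G}}_m^3$, with coordinates $z_1,z_2,z_3$, so that $n/4$ becomes $(i^{n_1},i^{n_2},i^{n_3})$. The series $Gz^{-v}$ is invariant under $\boldsymbol{\mu}_2^3$, so modulo $2$ it is a square. Hence $\omega_v=\sum v_j\,dz_j/z_j$.

For $n\in\{0,1\}^3$, let $G_n(z)=G(z^{n_1},z^{n_2},z^{n_3})\in W[[z-1]]$. Let $G_*=G_n(1)$ be the value of $G$ at the origin.
\begin{itemize}
\item If $v\cdot n$ is odd, then $G_n(\pm i)=0$, so $G_n=(z^2+1)H(z)$ by Weierstrass division. Thus $G_*=2H(1)$, and modulo $2$ the coefficient of $(z-1)^2$ in $G_n$ is $G_*/2$.
\item If $v\cdot n$ is even, then $G_n(z)=G_n(1/z)=G_n(-z)$. So $G_n-G_*$ is divisible by $(z^2-1)^2$, and that coefficient is $0$ modulo $2$.
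\end{itemize}
The reduction of $G$ vanishes to order at least $2$ at the origin, and a quadratic form is determined by its values on $\FF_2^3$. So the quadratic term of this reduction is $(G_*/2)\,\omega_v(0)^2$. It is nonzero because $\Theta+v$ is smooth. This proves \eqref{lambda}, and shows that $G_*/2$ is a unit.

The products $\vartheta_u(0)\vartheta_v(0)$ are modular forms of weight $1$ and level $4$ with rational Fourier coefficients. By the $q$-expansion principle \cite[V.1]{FC}, they are defined over $\QQ(i)$. Hence $F_v(0)\in K$, and $F_v=\kappa G$ with $\kappa\in K$. The product of $G$ and its translate by $v$ has trivial divisor on $\widetilde A$, so it is a unit of $W$. Therefore $\kappa$ is a unit, and $F_v$ reduces to $f_v$. We conclude that
$$\ell_v=F_v(0)/2\ \text{is a unit of}\ W[i]\ \text{which reduces to}\ \lambda_v.$$

\emph{Step 2: the value of $\chi$.}
Let $m\in K^\times$ be the value of the form $\vartheta_0(0)^2$ at $(\widetilde A,\alpha)$ with its level structure. We use the classical identity
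$$
\theta\left[\begin{smallmatrix}v\\n\end{smallmatrix}\right](\tau)^2=\sum_{u\in\FF_2^3}(-1)^{n\cdot u}\vartheta_u(0)\vartheta_{u+v}(0),
$$
and divide it by $\vartheta_0(0)^2$. For $v=0$ we get $1+4\sum_{u\neq0}(-1)^{n\cdot u}\ell_u^2$. The product of these eight numbers is $1$ modulo $16$.

For $v\neq0$ there are four $n$ with $v\cdot n$ even, and we get $4(\ell_v+2s_n)$, where
$$s_n=\sum_{\{u,u+v\}}(-1)^{n\cdot u}\ell_u\ell_{u+v}.$$
The sum is over the three pairs of nonzero elements with sum $v$. Let $P_1,P_2,P_3$ be the three products $\ell_u\ell_{u+v}$. The first three elementary symmetric functions of the four $s_n$ are $0$, $-2(P_1^2+P_2^2+P_3^2)$ and $8P_1P_2P_3$. So
$$\prod_n(\ell_v+2s_n)\equiv\ell_v^4-8\ell_v^2(P_1^2+P_2^2+P_3^2)\pmod{16}.$$
Multiply over all even characteristics. The factor $4^{28}$ cancels against the normalization of $\chi^2$, and we obtain
$$
\chi(\widetilde A,\alpha)^2=m^{36}\,(1+8N)\prod_{v\neq0}\ell_v^4,
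$$
where $N\in W[i]$ reduces to $\beta(A)^2$.

By Hensel's lemma there are $N',t\in W[i]$ with $N'+2N'^2=N$ and $t^2+t=N'$. Then $1+8N=(1+4N')^2=(1+2t)^4$. Up to a power of $i$, a square root of $\chi(\widetilde A,\alpha)$ is therefore
$$r=m^9\,(1+2t)\prod_{v\neq0}\ell_v.$$

\emph{Step 3: the Galois action.}
The scheme $\Jm(\widetilde A)$ is \'etale over $W(k)$, and its points over $W$ correspond to the square roots of $\chi(\widetilde A,\alpha)$. So $\sigma(r)=\varepsilon(\sigma)r$ for $\sigma\in\Gal(\kb/k)$.

The element $\sigma$ preserves both parts of $\widetilde A[4]$ and the Weil pairing. Lift its matrix on $A[4](\kb)$ to $M\in\GL_3(\ZZ)$, so that $\det M=\delta(\sigma)$. Then $\sigma$ changes the level structure by the block diagonal matrix with blocks $M$ and ${}^tM^{-1}$. The corresponding substitution of $\tau$ fixes $\vartheta_0(0)$, permutes the other $\vartheta_v(0)$, and has factor of automorphy $\det M$. Hence $\sigma$ permutes the $\ell_v$, and $\sigma(m)=\delta(\sigma)m$.

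It follows that $\sigma(1+2t)=\varepsilon(\sigma)\delta(\sigma)(1+2t)$. So $\sigma(t)$ is $t$ or $-1-t$, according as $\varepsilon(\sigma)\delta(\sigma)$ is $1$ or $-1$. The reduction of $t$ is a root of $t^2+t=\beta(A)^2$, and this equation has character $\varepsilon_\beta$. Thus $\varepsilon\delta=\varepsilon_\beta$. For finite $k$, evaluate this identity at Frobenius.
\end{proof}

\begin{example}
Over $\FF_2$, consider the form of the Klein quartic
$$(x^2+y^2+z^2+xy+yz+zx)^2=xyz(x+y+z).$$
Its Jacobian is ordinary, with characteristic polynomial $(T^2-T+2)^3$. Its bitangents are the seven lines over $\FF_2$, so all points of $V$ are rational. Hence every $\lambda_v$ equals $1$, and $\beta=21=1$ in $\FF_2$. The unit root of $T^2-T+2$ is $-1$ modulo $4$, so $\varpi\equiv-1\pmod4$, as the theorem requires. The quadratic twist has the same $\beta$ and $\varpi\equiv1\pmod 4$, so it is not a Jacobian.
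\end{example}

\subsection{Further questions}

For $g=3$, Theorem \ref{main} applies to every principally polarized abelian scheme. The closed formula of Th.~\ref{ordinary}, however, relies on the canonical lift. For other threefolds in characteristic $2$ our criterion still requires the value of $\chi$ modulo $8$ on some lift.

\begin{itemize}
\item Is there a formula like that of Th.~\ref{ordinary} when the $2$-rank is less than $3$?
\end{itemize}

For $g>3$, Theorem \ref{extension} reduces the problem over a normal base to the generic fibre, but it does not decide whether that fibre is a Jacobian. It also describes $\Mm_g^c$ only as a normalization, without equations.

\begin{itemize}
\item Can the finite morphism $\Mm_g^c\to\Bm_g$ be given by explicit equations when $g>3$?
\end{itemize}

\end{document}
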